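\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\tf}{\mathring{\nabla}^2}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem}
\newtheorem*{thmB}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
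\newtheorem{defi}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}
\begin{center}\LARGE Existence and unconditional uniqueness of surfaces of constant spacetime mean curvature in asymptotically flat lightcones\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We show that an asymptotically flat lightcone with timelike Bondi energy-momentum is foliated near infinity by surfaces of constant spacetime mean curvature (STCMC), and that every STCMC cross section outside a compact set is a leaf. The cross section need not be stable, pinched or of bounded curvature. If the energy-momentum is spacelike, no such cross section exists. For asymptotically Schwarzschildean lightcones of positive mass we also treat large stable STCMC surfaces which enter the interior. Beyond any fixed cross section they are leaves if the dominant energy condition holds, and an example shows that this fails without it. This answers two conjectures of Kr\"oncke and Wolff.
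\end{abstract}

\section{Introduction}

Let $\Sigma$ be a spacelike surface in a $4$-dimensional spacetime $(\overline M,\overline g)$, with mean curvature vector $\vec{\mathcal H}$. Following Cederbaum--Sakovich \cite{CS}, one calls $\Sigma$ a surface of \emph{constant spacetime mean curvature} (STCMC) if the function
\[
\HH=\overline g(\vec{\mathcal H},\vec{\mathcal H})
\]
is constant. In a time-symmetric slice these are the CMC surfaces.

Asymptotic CMC foliations were introduced by Huisken--Yau \cite{HY} to define a center of mass. Their leaves have since been characterized among \emph{stable} CMC spheres in increasing generality, see \cite{QT,EK,CE}, and \cite{BE} for counterexamples. Asymptotically hyperbolic manifolds were treated by Neves--Tian \cite{NT1,NT2} and, for a timelike mass vector, by Nerz \cite{Nerz}. STCMC foliations of initial data sets are constructed in \cite{CS,Tenan}.

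This paper concerns cross sections of a null hypersurface $\N$. Chen--Wang \cite{ChW} showed that in the Schwarzschild lightcone only the spheres of symmetry are STCMC. Kr\"oncke--Wolff \cite{KW} constructed an STCMC foliation of every \emph{asymptotically Schwarzschildean} lightcone of mass $m>0$. They proved that it is unique in an a-priori class of nearly centered, nearly round surfaces. Recently \cite{KW2} they extended uniqueness, for the same lightcones, to a larger a-priori class, which includes surfaces close to boosted spheres whose boost diverges at a controlled rate. See also Lambert--Scheuer \cite{LS} for foliations near a marginally trapped surface, and Klainerman--Szeftel \cite{KS} for the related intrinsic GCM spheres.

Three questions are raised in \cite[Section 6]{KW}. Does the foliation exist in an asymptotically flat lightcone? Is it the only asymptotic foliation by strictly stable STCMC surfaces (Conjecture 6.2)? Does every strictly stable STCMC surface of large area lie in the a-priori class (Conjecture 6.1)? Our main result answers the first two, and it needs neither an a-priori class nor stability.

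\begin{thmA}
Let $\N$ be an asymptotically flat lightcone with Bondi energy-momentum $P$.
\begin{enumerate}[label=(\roman*)]
\item If $P$ is timelike, then $\N$ has an asymptotic foliation by STCMC surfaces, and every STCMC cross section sufficiently far out is a leaf. The leaves are strictly stable if $P$ points to the future, and unstable if it points to the past.
\item If $P\ne0$ is spacelike, then no cross section sufficiently far out is STCMC.
\end{enumerate}
\end{thmA}

Here ``sufficiently far out'' means contained in $\{r\ge r_1\}$, where $r_1$ depends only on $\N$. The precise statements are Theorems \ref{thm_main} and \ref{thm_nonexistence}, and the asymptotics are those of Definition \ref{defi_AF}. The rescaled metric may converge at any rate $r^{-\delta}$ with $\delta>\frac12$, compared with $r^{-2}$ in \cite{KW,KW2}. The mass aspect may change sign, and the linear momentum need not vanish. The foliation finds the rest frame of $P$ by itself, and the Hawking energy of its leaves tends to the Bondi mass.

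A cross section of large area need not lie far out, so the third question requires a separate argument. Its answer depends on an energy condition (Theorems \ref{thm_DEC} and \ref{thm_example}).

\begin{thmB}
Let $\N$ be asymptotically Schwarzschildean of mass $m>0$, and let $S$ be any cross section. If the dominant energy condition holds beyond $S$, then every stable STCMC cross section beyond $S$ of sufficiently large area is a leaf. Without the energy condition this is false, even for strictly stable surfaces in a lightcone that is exactly Schwarzschild outside a compact set.
\end{thmB}

Thus \cite[Conjecture 6.1]{KW} is false as stated. It is true far out, and it is true beyond any fixed cross section under the dominant energy condition. In \cite{KW2} unconditional uniqueness was expected to fail in general. Our results show that it does fail, but only through surfaces that enter a fixed compact region.

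We do not use a flow. The STCMC equation is a quasilinear perturbation of the Liouville equation on $\Sbb^2$. We control all of its solutions by Obata's identity \cite{Obata}, whose relevance in the exact Schwarzschild case is pointed out in \cite{ChW}, together with the $P$-function of the Liouville equation, cf.\ \cite{CFP}. The estimates carry weights which make them uniform for arbitrarily large boosts. The Kazdan--Warner identity \cite{KaW} then forces the boost to be parallel to $P$. The use of that identity to locate the surfaces, and the continuity method starting from the model space, follow Neves--Tian \cite{NT1,NT2}. For surfaces entering the interior we combine the Christodoulou--Yau inequality \cite{CY}, in the null form of \cite{W} (see also \cite{ALY,PD}), with a blow-up analysis as in \cite{BM,LiS}. Ruling out a noncompact limit surface is in the spirit of \cite{CCE}.

The paper is organized as follows. Section \ref{sec_prelim} introduces the asymptotics and a normal form of the equation. Section \ref{sec_apriori} contains the a-priori estimates, and Section \ref{sec_jacobi} the analysis of the Jacobi operator. The Main Theorem is proved in Section \ref{sec_foliation}. Section \ref{sec_large} treats large stable surfaces, and Section \ref{sec_outlook} lists what remains open. The Appendix compares our asymptotics with those of \cite{KW}.

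\section{Preliminaries}\label{sec_prelim}

Undecorated derivatives, norms and integrals refer to the unit round sphere $(\Sbb^2,\hg)$, and $\tf$ is the trace-free Hessian.

\subsection{Null geometry in the luminosity gauge}

Let $\N$ be a smooth null hypersurface whose generators are parametrized by $x\in\Sbb^2$. A \emph{cross section} $(\Sigma,\gamma)$ is a smooth spacelike surface meeting each generator once. Its area is written $4\pi\rho^2$ and its Gauss curvature $K$. We use the conventions of \cite{KW}. Thus $\ul L$ is a null generator, $\overline\nabla_{\ul L}\ul L=\kappa\ul L$, and $L$ is the null normal of $\Sigma$ with $\overline g(\ul L,L)=2$. The associated second fundamental forms are $\ul\chi,\chi$, with traces $\ul\theta,\theta$, and $\zeta=\frac12\overline g(\overline\nabla_\cdot\ul L,L)$. The quantities $\HH=\ul\theta\theta$ and $\tau=\zeta-\dd\ln\ul\theta$ do not depend on the scaling of $\ul L$.

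Suppose $\ul L=\partial_s$ and $\Sigma=\{s=u(x)\}$, and mark quantities of the level sets of $s$ by a subscript. Then
\begin{equation}\label{eq_L}
L=L_s-|\dd u|_\gamma^2\,\ul L-2\gamma^{IJ}u_J\partial_I .
\end{equation}
Inserting this into the definitions gives the familiar formulas
\begin{equation}\label{eq_graph}
\begin{aligned}
\theta&=\theta_s-4\zeta_s(\nabla^\gamma u)+(\ul\theta-2\kappa)|\dd u|_\gamma^2-2\Delta_\gamma u,\\
\zeta&=\zeta_s+\kappa\,\dd u-\ul\chi(\nabla^\gamma u,\cdot).
\end{aligned}
\end{equation}

Where $\ul\theta>0$, we use as coordinate the \emph{luminosity distance} $r$, defined by $\dd\mu_\gamma=r^2\dd\mu_{\hg}$. We take $\ul L=r\partial_r$, so that $\ul\theta=2$ and $s=\ln r$. A prime denotes $r\partial_r$. On the level sets $S_r$ we write
\[
\gamma_r=r^2q,\qquad F=\tfrac14r^2\HH_r,\qquad \beta=\tfrac18|q'|_q^2+\tfrac12\Ric(\ul L,\ul L).
\]
The metric $q$ has the area form of $\hg$, so $q'$ is $q$-trace-free. The Raychaudhuri and Damour equations (see \cite{GJ}) become
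\begin{equation}\label{eq_structure}
\kappa=1+\beta,\qquad \tau_r'+2\tau_r=\dd\beta-\tfrac12\dive_qq'+\Ric(\ul L,\cdot)|_{TS_r}.
\end{equation}

A cross section is a graph $\{r=\omega\}$, and we always put
\[
u=\ln\omega,\qquad v=1/\omega .
\]
Coefficients $T(r,x)$ are evaluated at $r=\omega(x)$. In $\nabla T$ the derivative is taken at fixed $r$. Brackets indicate that we evaluate first, so $\nabla[T]=\nabla T+\dd u\otimes T'$. By \eqref{eq_graph},
\begin{align}
\tfrac14e^{2u}\HH&=F-2q^{-1}(\tau_r,\dd u)-\beta|\dd u|_q^2-\dive[q^{-1}\dd u],\label{eq_H}\\
\tau&=\tau_r+\beta\,\dd u-\tfrac12q'(q^{-1}\dd u,\cdot).\label{eq_tau}
\end{align}

The \emph{Jacobi operator} $J$ is defined by $\delta\HH=J(\ul\theta f)$ for the variation $f\ul L$. As in \cite[Definition 3.8]{KW}, $\Sigma$ is \emph{stable} if
\[
\int_\Sigma fJf\,\dd\mu_\gamma\ge\lambda\int_\Sigma f^2\dd\mu_\gamma\qquad\text{whenever }\int_\Sigma f\,\dd\mu_\gamma=0
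\]
for some $\lambda\ge0$, and \emph{strictly stable} if one can take $\lambda>0$. With $G$ the Einstein tensor, one has \cite[Section 3]{W}
\begin{equation}\label{eq_J}
\begin{gathered}
\frac12\int_\Sigma fJf\,\dd\mu_\gamma=\int_\Sigma\Big(|\dd f|_\gamma^2+\big(K-\tfrac34\HH-\mathcal D\big)f^2\Big)\dd\mu_\gamma,\\
\mathcal D=|\tau|_\gamma^2-\tfrac12G(\ul L,L)+\tfrac14\beta\HH.
\end{gathered}
\end{equation}
Since $\ul L$ and $L$ have opposite time orientation, the dominant energy condition gives $G(\ul L,L)\le0$. It also gives $\beta\ge0$.

\subsection{Conformally round metrics and Minkowski vectors}

The Gauss curvature of $v^{-2}\hg$ is
\[
\K[v]=v^2(1-\Delta u)=v^2+v\Delta v-|\nabla v|^2 .
\]
From $\dive\tf v=\frac12\nabla(\Delta v+2v)$ we get $\nabla\K[v]=2v^2\dive(v^{-1}\tf v)$. This yields \emph{Obata's identity}: for every function $z$ and constant $c$,
\begin{equation}\label{eq_obata}
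2\int v^{-1}\,\tf v\cdot\tf z=\int(\K[v]-c)\dive(v^{-2}\nabla z).
\end{equation}

For $b=(b^0,\vec b)\in\R^{1,3}$ let $\ell_b(x)=b^0-\vec b\cdot x$, and put $\langle b,d\rangle=b^0d^0-\vec b\cdot\vec d$. The functions $\ell_b$ form the kernel of $\tf$. If $z$ is $L^2$-orthogonal to all of them, Bochner's formula gives
\begin{equation}\label{eq_gap}
2\int|\nabla z|^2\le\int|\tf z|^2,\qquad \|z\|_{W^{2,2}}\le C\|\tf z\|_{L^2}.
\end{equation}
One has $\K[\ell_b]=\langle b,b\rangle$. If $b$ is a future unit timelike vector, then $\ell_b^{-2}\hg$ is a unit round metric, and its first eigenfunctions are the $\ell_d/\ell_b$ with $\langle b,d\rangle=0$. In particular
\begin{equation}\label{eq_model}
\frac1{4\pi}\int\ell_b^{-3}\,(1,x)=b .
\end{equation}

For $e\in\R^3$ and $y=e\cdot x$, define the infinitesimal boost
\[
\Lambda_ev=yv+\nabla y\cdot\nabla v .
\]
Using $\nabla^2y=-y\hg$, one computes
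\begin{equation}\label{eq_Lambda}
\begin{gathered}
\dive(v^{-2}\nabla y)=-2v^{-3}\Lambda_ev,\qquad \Lambda_e\ell_b=b^0\,e\cdot x-e\cdot\vec b,\\
\tf\Lambda_ev=\nabla_{\nabla y}\tf v-y\tf v .
\end{gathered}
\end{equation}
Taking $z=y$ in \eqref{eq_obata} gives the Kazdan--Warner identity
\begin{equation}\label{eq_KW}
\int\K[v]\,v^{-3}\Lambda_ev=0=\int v^{-3}\Lambda_ev .
\end{equation}

\subsection{Asymptotically flat lightcones}

We write $T=O_k(r^{\alpha})$ if $|\nabla^i(r\partial_r)^jT|\le Cr^\alpha$ for $i+j\le k$. The symbol $o_k(r^\alpha)$ is defined in the same way, uniformly in $x$. The mass aspect function of $S_r$ (cf.\ \cite{Roesch}) is
\[
\mathfrak m_r=K_r-\tfrac14\HH_r+\dive_{\gamma_r}\tau_r .
\]

\begin{defi}\label{defi_AF}
We call $\N$ an \emph{asymptotically flat lightcone} if it has an end $(r_0,\infty)\times\Sbb^2$, with $r$ the luminosity distance, on which the following hold for some $\delta\in(\frac12,1]$ and with $\ul L=r\partial_r$.
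\begin{enumerate}[label=(\roman*)]
\item $q=\hg+O_3(r^{-\delta})$, $\tau_r=O_2(r^{-\delta})$ and $F=1+O_1(r^{-\delta})$.
\item $\Ric(\ul L,\ul L)=o_2(r^{-1})$ and $\Ric(\ul L,\cdot)|_{TS_r}=o_1(r^{-1})$.
\item $r^3\mathfrak m_r\to2M$ and $(r^3\mathfrak m_r)'\to0$ uniformly, for a function $M$ on $\Sbb^2$.
\end{enumerate}
The \emph{Bondi energy-momentum} of $\N$ is $P=(E,\vec P)=\frac1{4\pi}\int M\,(1,x)$.
\end{defi}

\begin{bem}
In a normalized frame, (ii) says that these Ricci components are $o(r^{-3})$. It is void in vacuum, and its second part corresponds to the energy flux decay condition of Mars--Soria \cite{MS}. By Gauss--Bonnet, $E$ is the limit along $S_r$ of the Hawking energy
\[
m_H=\frac\rho2\Big(1-\frac1{16\pi}\int_\Sigma\HH\,\dd\mu_\gamma\Big).
\]
The null hypersurfaces of a vacuum Bondi--Sachs metric \cite{MW} with a smooth expansion in $1/r$ satisfy the definition with $\delta=1$. There $M$ differs from the Bondi mass aspect by the double divergence of a trace-free tensor, which does not affect $P$.
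\end{bem}

The following lemma is proved in the Appendix.

\begin{lem}\label{lem_schw}
An asymptotically Schwarzschildean lightcone of mass $m$, in the sense of \cite[Definition 2.10]{KW}, is asymptotically flat with $M=m$. Moreover,
\begin{gather*}
q=\hg+O_3(r^{-2}),\qquad\tau_r=O_2(r^{-2}),\qquad F=1-\tfrac{2m}r+O_1(r^{-2}),\\
\beta=O_2(r^{-2}),\qquad G(\ul L,L_r)=O(r^{-4}).
\end{gather*}
\end{lem}

Let $\N$ be asymptotically flat. We define the error term $\E=\E[u]$ by
\begin{equation}\label{eq_E}
\tfrac14\HH=\K[v]-v^2\E .
\end{equation}
By \eqref{eq_H}, it has the form
\begin{equation}\label{eq_rough}
\E=\dive[H(\nabla u)]+H_0+H_1(\nabla u)+H_2(\nabla u,\nabla u),
\end{equation}
with $H=O_2(r^{-\delta})$ and $H_i=O_1(r^{-\delta})$. These terms may be much larger than the mass term $2Mv$. The next proposition shows that they combine to a double divergence.

\begin{prop}\label{prop_normal}
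There are a symmetric trace-free tensor $B=O_2(r^{1-\delta})$ and tensors $R_0,\dots,R_3$, with $R_i\to0$ and $R_i'\to0$ uniformly as $r\to\infty$, such that on every graph in the end
\begin{equation}\label{eq_normal}
\begin{gathered}
v^{-1}\E=2M+\dive\dive[B]-v^{-1}B\cdot\tf v+\mathcal R,\\
\mathcal R=R_0+R_1(\nabla u)+R_2(\nabla u,\nabla u)+R_3\Delta u .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Write $\simeq$ for equality up to terms of the form $\mathcal R$. Let $k$ be the $\hg$-trace-free part of $q$. Since $q$ and $\hg$ have the same area form,
\[
q=n\hg+k,\qquad q^{-1}=n\hg-k,\qquad n=(1+\tfrac12|k|^2)^{1/2}=1+O_3(r^{-2\delta}).
\]
As $2\delta>1$, we have $\beta=o_2(r^{-1})$, and \eqref{eq_H} gives
\begin{equation}\label{eq_n1}
r\E\simeq r(1-F)+(2r\tau_r-r\dive k)\cdot\nabla u-rk'(\nabla u,\nabla u)-rk\cdot\nabla^2u .
\end{equation}
Fix $r_*>r_0$ and set $B=-r^{-1}\int_{r_*}^rt\,k(t,\cdot)\,\dd t$. Then $B=O_3(r^{1-\delta})$ and
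\[
-rk=B'+B,\qquad -rk'=B''-B .
\]
Put $Y=2r\tau_r-\dive(B'-B)$. By \eqref{eq_structure},
\[
Y'+Y=2r\big(\tau_r'+2\tau_r+\tfrac12\dive k'\big)=o_1(1).
\]
Integrating this equation shows that $Y$, $Y'$, $\nabla Y$ and $\nabla Y'$ tend to zero. Next, the Gauss curvature of $q$ is $1+\frac12\dive\dive k+O_1(r^{-2\delta})$. Hence
\[
2M\simeq r^3\mathfrak m_r\simeq r(1-F)+\tfrac r2\dive\dive k+r\dive\tau_r\simeq r(1-F)-\dive\dive B .
\]
Inserting these relations into \eqref{eq_n1}, we find
\begin{align*}
r\E&\simeq2M+\dive\dive B+2\dive B'\cdot\nabla u+(B''-B)(\nabla u,\nabla u)+(B'+B)\cdot\nabla^2u\\
&=2M+\dive\dive[B]+B\cdot(\nabla^2u-\dd u\otimes\dd u).
\end{align*}
It remains to note that $\nabla^2u-\dd u\otimes\dd u=-v^{-1}\nabla^2v$.
\end{proof}

Multiply \eqref{eq_normal} by $\Lambda_ev$ and integrate by parts, using \eqref{eq_Lambda}. With \eqref{eq_KW} we obtain, for every graph in the end and every constant $c$,
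\begin{equation}\label{eq_flux}
-\int\big(\tfrac14\HH-c\big)v^{-3}\Lambda_ev=\int(2M+\mathcal R)\Lambda_ev+\int\Theta_e\cdot\tf v,
\end{equation}
where $\Theta_e=(\nabla y\cdot\nabla u)(B-B')-\nabla_{\nabla y}B$. Note also that
\begin{equation}\label{eq_P}
\frac1{4\pi}\int M\Lambda_e\ell_b=e\cdot(b^0\vec P-E\vec b).
\end{equation}

\begin{bem}\label{bem_uniform}
Sections \ref{sec_apriori} and \ref{sec_jacobi} use only \eqref{eq_E}, \eqref{eq_rough} and \eqref{eq_normal}. Their estimates therefore hold uniformly for any family of operators $\E$ of this form with the same $P$ and with uniform bounds and decay of the coefficients.
\end{bem}

\section{A-priori estimates}\label{sec_apriori}

Let $\N$ be asymptotically flat, and let $\Sigma$ be any STCMC cross section in the end. We set
\[
\HH=4c,\qquad\eps=\max v,\qquad V=v/\eps\in(0,1].
\]
No positive lower bound for $V$ is assumed. The constants $C$ are independent of $\Sigma$, and $o(1)$ denotes quantities that tend to $0$ as $\eps\to0$, uniformly in $\Sigma$.

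\begin{prop}\label{prop_apriori}
If $\eps$ is sufficiently small, then $c>0$ and
\[
\|\tf V\|_{L^2}+\|\E\|_{L^2}\le C\eps^\delta,\qquad\int M\Lambda_eV=o(1)\quad\text{for }|e|=1 .
\]
\end{prop}

\begin{proof}
At a maximum of $u$ we have $ce^{2u}=1-H_0-(\hg+H)\cdot\nabla^2u\ge\frac12$. So $c>0$. Put
\begin{gather*}
W=V+\frac{|\nabla V|^2+\eps^{-2}c}{V},\qquad Z=W+|\tf V|,\\
D^2=\int V^{-1}|\tf V|^2,\qquad\alpha=\frac{2\delta-1}3\in(0,\tfrac13].
\end{gather*}
The equation reads $\K[V]=\eps^{-2}c+V^2\E$. Rearranging it, and then differentiating $W$, gives
\begin{equation}\label{eq_W}
\Delta V=W-2V+V\E,\qquad\nabla W=2V^{-1}\tf V(\nabla V)+\E\nabla V .
\end{equation}
Since $c>0$,
\begin{equation}\label{eq_grad}
1+|\nabla u|^2\le W/V .
\end{equation}
Thus \eqref{eq_rough} gives $|\E|\le C\eps^\delta V^{\delta-1}(Z+|\Delta V|)$. We insert \eqref{eq_W} and absorb the term $V|\E|$ to get
\begin{equation}\label{eq_pointwise}
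|\E|\le C\eps^\delta V^{\delta-1}Z,\qquad|\nabla^2V|\le CZ .
\end{equation}

\emph{Step 1: Weighted bounds.} By \eqref{eq_W} and $|\nabla V|^2\le VW$, we have for $j=0,1$
\begin{equation}\label{eq_div}
\dive(V^{\alpha-1}W^j\nabla V)\ge\alpha V^{\alpha-1}W^{j+1}-2V^{\alpha-1}W^j\big(V+V|\E|+j|\tf V|\big).
\end{equation}
Integrate this for $j=1$. For small $\eps$, \eqref{eq_pointwise} and Young's inequality give
\[
\int V^{\alpha-1}Z^2\le C(1+D^2).
\]
On the other hand, \eqref{eq_obata} with $z=V$ gives
\[
2D^2=\int\E\big(\Delta V-2V^{-1}|\nabla V|^2\big)\le C\eps^\delta\int V^{\delta-1}Z^2\le C\eps^\delta(1+D^2).
\]
Hence $D\le1$ and $\int V^{\alpha-1}Z^2\le C$. As $2\delta-2=3\alpha-1$, \eqref{eq_pointwise} implies $\|\E\|_{L^2}\le C\eps^\delta$. Now integrate \eqref{eq_div} for $j=0$. Altogether,
\begin{equation}\label{eq_weighted}
\int V^{\alpha-1}(W+Z^2)\le C .
\end{equation}
Consider the function
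\[
g=V^{\delta-\frac32}ZW^{\frac12}=\big(V^{\alpha-1}Z^2\big)^{\frac12}\big(V^{2\alpha-1}W\big)^{\frac12}.
\]
We have $(V^{2\alpha-1}W)^{1+\alpha}\le V^{\alpha-1}(W+W^2)$. So \eqref{eq_weighted} and H\"older's inequality give
\begin{equation}\label{eq_g}
\|g\|_{L^p}\le C,\qquad\text{where }\frac1p=\frac12+\frac1{2+2\alpha}<1 .
\end{equation}

\emph{Step 2: The Hessian.} Write $V=\ell_b+z$, with $z$ orthogonal to the kernel of $\tf$. Then $\|z\|_{W^{2,2}}\le CD$ by \eqref{eq_gap}. By \eqref{eq_grad} and \eqref{eq_pointwise}, $|\E||\nabla u|\le C\eps^\delta g$. Using \eqref{eq_obata} with this $z$ and the Sobolev inequality, we find
\[
2D^2=\int\E\,(\Delta z+2\nabla u\cdot\nabla z)\le C\eps^\delta\big(\|\Delta z\|_{L^2}+\|\nabla z\|_{L^{p/(p-1)}}\big)\le C\eps^\delta D .
\]
Therefore $\|\tf V\|_{L^2}\le D\le C\eps^\delta$.

\emph{Step 3: The balancing condition.} The left-hand side of \eqref{eq_flux} vanishes, and we divide the right-hand side by $\eps$. Since $|\Theta_e|\le C\eps^{\delta-1}V^{\delta-3/2}W^{1/2}$,
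\[
\int|\Theta_e||\tf V|\le C\eps^{\delta-1}D\Big(\int V^{2\delta-2}W\Big)^{\frac12}\le C\eps^{2\delta-1}.
\]
Moreover, $|\mathcal R|\le o(1)Z/V$ and $|\Lambda_eV|\le(VW)^{1/2}$. Hence $|\mathcal R\Lambda_eV|\le o(1)g$, and \eqref{eq_g} completes the proof.
\end{proof}

\begin{kor}\label{kor_limit}
Every sequence of STCMC cross sections with $\eps\to0$ has a subsequence along which $V\to\ell_b$ in $W^{2,2}$. Here $b\neq0$ is future causal, and $P$ is a multiple of $b$.
\end{kor}

\begin{proof}
By Proposition \ref{prop_apriori} and \eqref{eq_gap}, a subsequence converges to some $\ell_b$ in $W^{2,2}$, and hence uniformly. Then $\ell_b\ge0$ and $\max\ell_b=1$, that is, $b^0\ge|\vec b|$ and $b^0+|\vec b|=1$. By \eqref{eq_P}, $b^0\vec P=E\vec b$. So $P=(E/b^0)\,b$.
\end{proof}

If $P$ is timelike, we write $P=ma$, where $a$ is a future unit timelike vector and $m\ne0$. We define $\sigma>0$ by $\HH=4/\sigma^2$.

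\begin{kor}\label{kor_timelike}
Let $P=ma$ be timelike. If $\eps$ is sufficiently small, there is a future unit timelike vector $b=a+o(1)$ with
\[
\|\sigma v-\ell_b\|_{W^{2,2}}\le C\sigma^{-\delta}.
\]
Moreover, $C^{-1}\le\sigma\eps\le C$.
\end{kor}

\begin{proof}
The limit in Corollary \ref{kor_limit} must be $\ell_a/\max\ell_a$. By Proposition \ref{prop_apriori}, $V$ is $C\eps^\delta$-close in $W^{2,2}$ to some $\ell_d$, and $d=a/\max\ell_a+o(1)$. Integrating $\K[V]=(\sigma\eps)^{-2}+V^2\E$ gives $\langle d,d\rangle=(\sigma\eps)^{-2}+O(\eps^\delta)$. Take $b=d/\langle d,d\rangle^{1/2}$.
\end{proof}

\section{The Jacobi operator}\label{sec_jacobi}

In this section $P=ma$ is timelike and $\Sigma$ is as in Corollary \ref{kor_timelike}. We change the normalization to $V=\sigma v$. Then $V$ is bounded in $W^{2,2}$ and bounded away from zero.

Let $D\E f$ be the variation of $\E$ for $\delta u=f$. By \eqref{eq_rough} and the Sobolev inequalities,
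\begin{equation}\label{eq_DE}
\|D\E f\|_{L^2}\le C\sigma^{-\delta}\|f\|_{W^{2,2}},\qquad\Big|\int g\,D\E f\Big|\le C\sigma^{-\delta}\|f\|_{W^{1,2}}\|g\|_{W^{1,2}} .
\end{equation}
For the second estimate, integrate the divergence term by parts. Let $\T\phi$ be the variation of $\frac14\sigma^2\HH=\K[V]-V^2\E$ for $\delta V=\phi$. By \eqref{eq_DE} and Corollary \ref{kor_timelike},
\begin{equation}\label{eq_T}
\|\T\phi-D\K[\ell_b]\phi\|_{L^2}\le C\sigma^{-\delta}\|\phi\|_{W^{2,2}} .
\end{equation}

Next we differentiate \eqref{eq_flux}, with $c=\sigma^{-2}$ and $|e|=1$. In $L^2$, the tensor $\Theta_e$ is $O(\sigma^{1-\delta})$ and its variation is $O(\sigma^{1-\delta})\|\phi\|_{W^{2,2}}$. The variation is paired with $\tf V=O(\sigma^{-\delta})$. The remainder $\mathcal R$ is $o(1)$ in $L^2$, and its variation is $o(1)\|\phi\|_{W^{2,2}}$. Therefore
\begin{equation}\label{eq_linflux}
-\sigma\int(\T\phi)V^{-3}\Lambda_eV=2\int M\Lambda_e\phi+O(\sigma^{1-\delta})\|\tf\phi\|_{L^2}+o(1)\|\phi\|_{W^{2,2}} .
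\end{equation}

\begin{prop}\label{prop_invertible}
If $\eps$ is sufficiently small, then $\T$ is invertible, and the solution of $\T\phi=1$ is positive.
\end{prop}

\begin{proof}
Suppose that $\T\phi=\lambda$ is constant and $\|\phi\|_{W^{2,2}}=1$. Write $\phi=\ell_d+z$, with $z$ orthogonal to the kernel of $\tf$. Differentiating \eqref{eq_obata} at $\ell_b$ gives
\[
2\int\ell_b^{-1}|\tf z|^2=\int\big(D\K[\ell_b]\phi-\lambda\big)\dive(\ell_b^{-2}\nabla z).
\]
By \eqref{eq_T} and \eqref{eq_gap}, $\|z\|_{W^{2,2}}\le C\sigma^{-\delta}$. The left-hand side of \eqref{eq_linflux} vanishes by \eqref{eq_KW}. Since $2\delta>1$, it follows that $\int M\Lambda_e\ell_d=o(1)$. By \eqref{eq_P}, $d=ta+o(1)$ for some $t\in\R$. Finally, $D\K[\ell_b]\ell_d=2\langle b,d\rangle$, so $\lambda=2t+o(1)$. We have shown that
\[
\|\phi-\tfrac\lambda2\ell_a\|_{W^{2,2}}=o(1).
\]
Hence $\lambda$ is bounded away from $0$, and $\phi$ has the sign of $\lambda$. In particular $\T$ is injective. It is elliptic of index zero, so it is invertible.
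\end{proof}

\begin{prop}\label{prop_stable}
If $\eps$ is sufficiently small, then $\Sigma$ is strictly stable for $m>0$ and not stable for $m<0$.
\end{prop}

\begin{proof}
Let $Q(f,g)=\frac12\int_\Sigma gJf\,\dd\mu_\gamma$. Varying \eqref{eq_E} gives
\[
Q(f,g)=-\int gV^{-2}\,\T(Vf)=\int\big(\nabla f\cdot\nabla g-2V^{-2}fg-g\,D\E f\big).
\]
By \eqref{eq_DE}, $Q$ differs by $O(\sigma^{-\delta})$, as a form on $W^{1,2}$, from the form of $-\Delta-2$ on the round sphere $\ell_b^{-2}\hg$. The kernel of the latter consists of the functions $f^b_e=\ell_b^{-1}\Lambda_e\ell_b$, $e\in\R^3$.

The functions $f_e=V^{-1}\Lambda_eV$ have mean zero on $\Sigma$ by \eqref{eq_KW}, and $\|f_e-f_e^b\|_{W^{1,2}}\le C\sigma^{-\delta}|e|$. Thus, for all $g$,
\begin{equation}\label{eq_cross}
|Q(f_e,g)|+|Q(g,f_e)|\le C\sigma^{-\delta}|e|\,\|g\|_{W^{1,2}} .
\end{equation}
In particular $Q(f_e,f_e)=Q(f^b_e,f_e)+O(\sigma^{-2\delta})|e|^2$. Apply \eqref{eq_linflux} to $\phi=Vf_e^b$, which is $C\sigma^{-\delta}|e|$-close to $\Lambda_e\ell_b$ in $W^{2,2}$. With \eqref{eq_Lambda} and \eqref{eq_P} we get
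\begin{align*}
\sigma Q(f_e,f_e)&=2\int M\Lambda_e\Lambda_e\ell_a+o(1)|e|^2\\
&=8\pi m\big((a^0)^2|e|^2-(e\cdot\vec a)^2\big)+o(1)|e|^2 .
\end{align*}
The bracket is at least $|e|^2$. This settles the case $m<0$.

Let $m>0$, and let $f$ have mean zero on $\Sigma$. Write $f=f_e+g$, with $g$ orthogonal in $L^2(\Sigma)$ to the constants and to all $f_{\tilde e}$. The spectral gap of the round sphere gives $Q(g,g)\ge C^{-1}\|g\|_{W^{1,2}}^2$. By \eqref{eq_cross},
\[
Q(f,f)\ge\big(7\pi m\sigma^{-1}-C\sigma^{-2\delta}\big)|e|^2+(2C)^{-1}\|g\|^2_{W^{1,2}} .
\]
Strict stability follows, because $2\delta>1$.
\end{proof}

\section{Asymptotic foliations by STCMC surfaces}\label{sec_foliation}

\begin{thm}\label{thm_main}
Let $\N$ be an asymptotically flat lightcone with timelike Bondi energy-momentum $P=ma$. Then there are constants $\sigma_0,r_1$ and a smooth family of cross sections $\Sigma_\sigma=\{r=\omega_\sigma\}$, $\sigma\ge\sigma_0$, with $\HH=4/\sigma^2$, such that the following hold.
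\begin{enumerate}[label=(\roman*)]
\item $\partial_\sigma\omega_\sigma>0$, and the $\Sigma_\sigma$ foliate the part of $\N$ beyond $\Sigma_{\sigma_0}$.
\item Every STCMC cross section contained in $\{r\ge r_1\}$ is one of the $\Sigma_\sigma$.
\item As $\sigma\to\infty$, $\omega_\sigma/\sigma\to1/\ell_a$ in $W^{2,2}$ and $m_H(\Sigma_\sigma)\to m$.
\item $\Sigma_\sigma$ is strictly stable if $m>0$ and not stable if $m<0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $t\in[0,1]$ let $\E_t=t\E+2(1-t)m\ell_a^{-3}v$. These operators have the form \eqref{eq_rough} and \eqref{eq_normal}, with $M_t=tM+(1-t)m\ell_a^{-3}$. By \eqref{eq_model}, they all have energy-momentum $P$. By Remark \ref{bem_uniform} there is an $\eps_0>0$ with the following property. Every solution of
\begin{equation}\label{eq_t}
\K[v]-v^2\E_t=c,\qquad 0<v\le\eps_0,
\end{equation}
has $c=\sigma^{-2}>0$, is bounded as in Corollary \ref{kor_timelike}, satisfies $\frac12\ell_a\le\sigma v\le2\ell_a$, and obeys the conclusions of Section \ref{sec_jacobi}.

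Fix $\sigma\ge\sigma_0$, where $\sigma_0>2\max\ell_a/\eps_0$, and let $\mathcal S$ be the set of pairs $(t,v)$ solving \eqref{eq_t} with $c=\sigma^{-2}$. These $v$ satisfy $v<\eps_0$. They are bounded in $W^{2,2}$ and bounded away from $0$. So the principal coefficients of the equation are uniformly H\"older continuous, and the other terms are bounded in every $L^p$. By the $L^p$ and Schauder estimates, $\mathcal S$ is compact in $[0,1]\times C^{2,1/2}$ and consists of smooth functions. By Proposition \ref{prop_invertible} and the implicit function theorem, the projection $\mathcal S\to[0,1]$ is a local homeomorphism. Hence the number of solutions is independent of $t$.

Let $t=0$. The equation says that $w^{-2}(\ell_a^{-2}\hg)$, with $w=v/\ell_a$, has Gauss curvature $\sigma^{-2}+2mw^3$. Identifying $\ell_a^{-2}\hg$ isometrically with $\hg$, we have
\[
\K[w]=\sigma^{-2}+2mw^3,\qquad\tfrac12\le\sigma w\le2 .
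\]
By \eqref{eq_KW}, $0=\int\Lambda_ew=3\int(e\cdot x)w$. So \eqref{eq_gap} applies to $w$ minus its mean. Together with \eqref{eq_obata} for $z=w$, this gives
\[
2\sigma\int|\nabla w|^2\le2\int w^{-1}|\tf w|^2=-6m\int|\nabla w|^2 .
\]
After enlarging $\sigma_0$, it follows that $w$ is constant. Moreover, $w^2-2mw^3=\sigma^{-2}$ has exactly one root with $\frac12\le\sigma w\le2$. So there is exactly one solution for $t=0$, and therefore exactly one solution $v_\sigma=1/\omega_\sigma$ for $t=1$.

By the implicit function theorem and uniqueness, $v_\sigma$ is smooth in $\sigma$. Its derivative with respect to $c$ is $\sigma\phi$, where $\T\phi=1$. Proposition \ref{prop_invertible} gives $\partial_\sigma\omega_\sigma>0$. As $\omega_\sigma\to\infty$, this proves (i).

If $r_1$ is large, an STCMC cross section in $\{r\ge r_1\}$ solves \eqref{eq_t} with $t=1$. It has $\sigma\ge\frac12r_1\min\ell_a\ge\sigma_0$, so (ii) holds. Statement (iv) is Proposition \ref{prop_stable}, and the first limit in (iii) follows from Corollary \ref{kor_timelike}. In particular $\rho/\sigma\to1$. Finally, integrate \eqref{eq_normal} against $v$. The two terms with $B$ cancel, so
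\[
m_H(\Sigma_\sigma)=\frac\rho{8\pi}\int\E=\frac\rho{8\pi}\int(2M+\mathcal R)v\longrightarrow\frac1{4\pi}\int M\ell_a=\langle a,P\rangle=m .\qedhere
\]
\end{proof}

\begin{bem}\label{bem_KW}
Let $\N$ be asymptotically Schwarzschildean with $m>0$. The leaves constructed in \cite{KW} diverge to infinity, and their values of $\HH$ fill an interval $(0,c_0)$. By Lemma \ref{lem_schw} and (ii), they are eventually the surfaces $\Sigma_\sigma$. Hence every STCMC cross section far out lies in the a-priori class of \cite{KW}. The leaves of any asymptotic foliation eventually lie in $\{r\ge r_1\}$, so \cite[Conjecture 6.2]{KW} holds, even without the stability assumption.
\end{bem}

The assumption on $P$ is essentially necessary.

\begin{thm}\label{thm_nonexistence}
Let $\N$ be an asymptotically flat lightcone with $P\neq0$. If $P$ is spacelike, then $\{r\ge r_1\}$ contains no STCMC cross section for large $r_1$. If $P$ is null, then $\max\omega/\min\omega\to\infty$ along every sequence of STCMC cross sections with $\min\omega\to\infty$.
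\end{thm}

\begin{proof}
The vector $b$ in Corollary \ref{kor_limit} is causal and parallel to $P$. This is impossible if $P$ is spacelike. If $P$ is null, then $\min\omega/\max\omega=\min V\to\min\ell_b=0$.
\end{proof}

\section{Large stable STCMC surfaces}\label{sec_large}

\subsection{Uniqueness under the dominant energy condition}

\begin{thm}\label{thm_DEC}
Let $\N$ be an asymptotically Schwarzschildean lightcone of mass $m>0$. Let $S$ be any cross section, and let $\N_S$ be the closed region between $S$ and infinity. Assume that the dominant energy condition holds on $\N_S$. Then every stable STCMC cross section in $\N_S$ of sufficiently large area is a leaf of the foliation $(\Sigma_\sigma)$.
\end{thm}

\begin{proof}
By the Raychaudhuri equation, the affine expansion is nonincreasing along the generators. So $\ul\theta>0$ on $\N_S$, and $r$ is a coordinate there. The bounds of Lemma \ref{lem_schw} hold on all of $\N_S$, the metric $q$ is uniformly equivalent to $\hg$, and $\ln r\ge u_0$ for some constant $u_0$.

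Suppose the theorem fails. By Theorem \ref{thm_main}(ii) there are stable cross sections $\Sigma_k\subset\N_S$ with
\[
\HH=4c_k,\qquad\rho_k\to\infty,\qquad\min u_k\le C .
\]
Since $\max u_k\to\infty$, evaluating \eqref{eq_H} at a maximum gives $c_k>0$ for large $k$. Hence $\mathcal D\ge0$ in \eqref{eq_J}. We pass to subsequences without comment.

\emph{Step 1: The stability inequality.} Let $0<w\le1$ be smooth. By Hersch's lemma \cite{Hersch} there is a conformal diffeomorphism $y\colon\Sigma_k\to\Sbb^2$ with $\int wy\,\dd\mu_\gamma=0$. Insert the functions $wy^i$ into \eqref{eq_J} and sum. Using $\int|\dd y|_\gamma^2\dd\mu_\gamma=8\pi$ and Gauss--Bonnet, we get
\begin{equation}\label{eq_hersch}
\int_{\Sigma_k}\mathcal Dw^2\dd\mu_\gamma\le12\pi(1-c_k\rho_k^2)+\int_{\Sigma_k}\Big(|\dd w|_\gamma^2+(K-3c_k)(w^2-1)\Big)\dd\mu_\gamma .
\end{equation}
For $w=1$ this gives $c_k\rho_k^2\le1$, as in \cite{W}. In particular $c_k\to0$.

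\emph{Step 2: Integral bounds.} Let $\Psi_\pm(s)$ be primitives of $\exp(\mp C_1e^{-s})$. They are increasing and bi-Lipschitz on $[u_0,\infty)$. For large $C_1$, \eqref{eq_H} gives
\begin{equation}\label{eq_subsuper}
\dive[q^{-1}\dd\Psi_+(u_k)]\ge-C(1+c_ke^{2u_k}),\qquad\dive[q^{-1}\dd\Psi_-(u_k)]\le C .
\end{equation}
We use the local maximum principle and the weak Harnack inequality for divergence form operators with bounded coefficients \cite[Theorems 8.17, 8.18]{GT}. Apply the latter to $w_k=1+\Psi_-(u_k)-\Psi_-(u_0)$, whose minimum is bounded. It shows that $u_k$ is bounded in $L^2$. Testing the second inequality in \eqref{eq_subsuper} with $1/w_k$ bounds $\int w_k^{-2}|\nabla w_k|^2$. Hence
\begin{equation}\label{eq_energy}
\int e^{-u_k/2}|\nabla u_k|^2\le C .
\end{equation}
By the local maximum principle, $u_k$ is locally bounded in any open set on which $c_ke^{2u_k}$ is bounded.

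\emph{Step 3: Exactly one bubble forms.} Since $\rho_k\to\infty$, Step 2 shows that there are points $x_k\to p$ with $c_ke^{2u_k(x_k)}\to\infty$. We claim that for any such sequence and any small $s>0$,
\begin{equation}\label{eq_bubble}
\liminf_{k\to\infty}\int_{B_s(p)}c_ke^{2u_k}\ge4\pi .
\end{equation}
Let $z_k$ maximize $(s-\operatorname{dist}(p,\cdot))^2e^{2u_k}$ on $B_s(p)$, and put $\lambda_k^{-2}=c_ke^{2u_k(z_k)}$. The functions
\[
\widetilde u_k(\xi)=u_k(\exp_{z_k}\lambda_k\xi)-u_k(z_k)
\]
vanish at $0$ and are at most $\ln2$ on discs exhausting $\R^2$. Consider $\Psi_\pm(u_k(z_k)+\ln2)-\Psi_\pm(u_k)$. These two nonnegative functions are comparable. By \eqref{eq_subsuper}, after rescaling, the first is a supersolution and the second a subsolution, with bounded right-hand sides. The two estimates quoted in Step 2 thus show that $\widetilde u_k$ is locally bounded.

Bounded solutions of divergence form equations with quadratic growth in the gradient satisfy interior $C^{1,\alpha}$ estimates \cite[Chapter 4]{LU}. As $u_k(z_k)\to\infty$ and $\lambda_k\to0$, the $\widetilde u_k$ converge to a solution of $-\Delta\widetilde u=e^{2\widetilde u}$ on $\R^2$ with $\int e^{2\widetilde u}<\infty$. By Chen--Li \cite{CL}, every such solution has $\int e^{2\widetilde u}=4\pi$. This proves \eqref{eq_bubble}.

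The total mass is $4\pi c_k\rho_k^2\le4\pi$. Hence $c_k\rho_k^2\to1$, and $c_ke^{2u_k}$ is locally bounded on $\Sbb^2\setminus\{p\}$. By Step 2 and elliptic regularity, $u_k$ converges locally smoothly on $\Sbb^2\setminus\{p\}$ to a function $u$. Its graph $\Sigma_\infty$ has $\HH=0$, and $u$ satisfies \eqref{eq_energy}.

\emph{Step 4: Geometry of the limit.} By \eqref{eq_hersch} with $w=1$, we have $\mathcal D=0$ on $\Sigma_\infty$. Next take $w=1-t\varphi$, where $0\le\varphi\in C^\infty_c(\Sbb^2\setminus\{p\})$. Letting $k\to\infty$ and then $t\downarrow0$ gives $\int K\varphi\,\dd\mu_\gamma\le0$. So on $\Sigma_\infty$
\begin{equation}\label{eq_rigid}
\tau=0,\qquad G(\ul L,L)=0,\qquad K\le0 .
\end{equation}

\emph{Step 5: Growth at the puncture.} Integrate \eqref{eq_H} for $u_k$ over $B_s(p)$. We have $\beta\ge0$, and $q^{-1}(\tau_r,\dd u_k)$ is bounded in $L^2$ by \eqref{eq_energy}. With \eqref{eq_bubble} we obtain in the limit
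\[
-\int_{\partial B_s(p)}\partial_\nu u\ge4\pi-Cs-C\int_{\partial B_s(p)}e^{-u}|\nabla u| .
\]
The left-hand side equals $-2\pi\sin(s)\,\frac{\dd}{\dd s}\overline u(s)$, where $\overline u(s)$ is the mean of $u$ over $\partial B_s(p)$. Integrating in $s$, and using $e^{-u}|\nabla u|\in L^2$ and the Cauchy--Schwarz inequality, we find
\[
\overline u(s)\ge2\ln(1/s)-C\sqrt{\ln(1/s)}-C .
\]
By Jensen's inequality,
\begin{equation}\label{eq_diverge}
\int e^{3u/2}=\infty .
\end{equation}

\emph{Step 6: The mass gives a contradiction.} Along $\Sigma_\infty$, consider the null vectors
\[
L^t=L_r-t^2|\dd u|_\gamma^2\ul L-2t\gamma^{IJ}u_J\partial_I,\qquad t\in\R .
\]
They satisfy $\overline g(\ul L,L^t)=2$, and $L^1=L$ by \eqref{eq_L}. By the energy condition, the quadratic polynomial $\psi(t)=-G(\ul L,L^t)$ is nonnegative. Moreover, $\psi(1)=0$ and $\psi(0)\le Ce^{-4u}$. Its leading coefficient therefore satisfies
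\[
|\dd u|_\gamma^2\,\Ric(\ul L,\ul L)=2\psi(0)+2\psi(1)-4\psi(\tfrac12)\le Ce^{-4u}.
\]
Hence $\beta|\nabla u|^2\le C(e^{-2u}+e^{-4u}|\nabla u|^2)$. Since $0\le\beta\le Ce^{-2u}$, it follows that $\beta|\nabla u|\le C(e^{-2u}+e^{-3u}|\nabla u|)$.

A trace-free symmetric tensor in two dimensions scales all vectors by the same factor. So $\tau=0$ and \eqref{eq_tau} give $|q'||\nabla u|\le C(|\tau_r|+\beta|\nabla u|)$. Thus
\[
|\nabla[q]|\le C\big(e^{-2u}+e^{-3u}|\nabla u|\big).
\]
Expressing the Gauss curvature of $[q]$ through the difference of the connections of $[q]$ and $\hg$, we have
\[
K_{[q]}=1+\dive X+O\big(|q-\hg|+|\nabla[q]|^2\big),\qquad|X|\le C|\nabla[q]| .
\]
Now $\gamma=e^{2u}[q]$. By \eqref{eq_rigid}, by \eqref{eq_H} with $\HH=0$, and by Lemma \ref{lem_schw},
\begin{align*}
0\ge e^{2u}K&=K_{[q]}-F+2q^{-1}(\tau_r,\dd u)+\beta|\dd u|_q^2\\
&\ge2me^{-u}+\dive X-C\big(e^{-2u}+e^{-2u}|\nabla u|+e^{-6u}|\nabla u|^2\big).
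\end{align*}
We test this with $\eta_n=\exp(\frac52\min(u,n))$. This is legitimate: $\eta_n$ is bounded, $X$ and $\nabla\eta_n$ lie in $L^2$ by \eqref{eq_energy}, and the point $p$ has zero capacity. As $|\nabla\eta_n|\le\frac52\eta_n|\nabla u|$ and $m>0$, Young's inequality gives
\[
m\int\eta_ne^{-u}\le C\int\eta_ne^{-3u}(1+|\nabla u|^2)\le C\int e^{-u/2}(1+|\nabla u|^2)\le C .
\]
Letting $n\to\infty$ contradicts \eqref{eq_diverge}.
\end{proof}

\subsection{A counterexample without the energy condition}

\begin{thm}\label{thm_example}
For every $m>0$ there is a lightcone $\N=(2m,\infty)\times\Sbb^2$ which agrees with the Schwarzschild lightcone of mass $m$ outside $\{4m\le r\le16m\}$ and contains strictly stable STCMC cross sections $\Sigma_k$ with $\rho_k\to\infty$ and $\min\omega_k<16m$.
\end{thm}

Such a lightcone is asymptotically Schwarzschildean. The a-priori class of \cite{KW} requires $|\omega-\sigma|\le B_1$ for some $\sigma$ and a fixed constant $B_1$, and the $\Sigma_k$ eventually violate this.

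\begin{proof}
Let $\mathcal X$ be the Fr\'echet space of smooth functions on $(0,\infty)\times\Sbb^2$ supported in $\{4m\le r\le16m\}$. For $\Gamma_1\in\mathcal X$ put
\[
\Gamma=\frac{2m}r+\Gamma_1,\qquad h=1+\Gamma',\qquad\overline g=-h\,\dd t^2+2\,\dd t\,\dd r+r^2\hg .
\]
Where $\Gamma_1$ vanishes, this is the Schwarzschild metric. On the null hypersurface $\{t=0\}$, $r$ is both an affine parameter and the luminosity distance, and $q=\hg$, $\tau_r=0$, $\beta=0$, $F=h$. So $\HH=4c$ reads
\[
-\Delta u+h=ce^{2u}.
\]
A solution with $\rho>16m$ has $c>0$, as one sees at its maximum. Then $h>0$ at its minimum, so it lies in $\{r>2m\}$. The solutions of area $4\pi\rho^2$ are the critical points of
\[
\mathcal F(u)=\int\Big(\tfrac12|\nabla u|^2+u+[\Gamma]\Big)\qquad\text{subject to}\qquad\int e^{2u}=4\pi\rho^2 .
\]
The constrained second variation is $\int\big(|\nabla f|^2+(\Gamma''-2ce^{2u})f^2\big)=\frac12\int_\Sigma fJf\,\dd\mu_\gamma$.

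If $\overline u$ is the mean of $u$, Jensen's inequality gives
\[
\mathcal F(u)\ge\tfrac12\int|\nabla u|^2+4\pi\overline u+8\pi me^{-\overline u}-C .
\]
So $\mathcal F$ is coercive on $W^{1,2}$. The constraint is weakly closed by the Moser--Trudinger inequality. Hence a minimizer exists for every $\rho$, and it is smooth and stable.

Under the constraint, Onofri's inequality \cite{Onofri} states that
\[
\int\big(\tfrac12|\nabla u|^2+u\big)\ge4\pi\ln\rho,
\]
with equality if $v=\ell_b$ and $\langle b,b\rangle=\rho^{-2}$. Let $\ell=(1-x_3)/(8m)$, and let $\mathcal U\subset\mathcal X$ be the set of $\Gamma_1$ with $\int\Gamma(1/\ell,x)<0$. This set is open. It is nonempty, since $1/\ell$ takes all values in $[4m,\infty)$.

Fix $\Gamma_1\in\mathcal U$. Testing with $v=\ell+\epsilon$, where $\epsilon\downarrow0$, shows that $\inf\mathcal F<4\pi\ln\rho$ for all large $\rho$. By Onofri's inequality, a minimizer $u$ then has $\int[\Gamma]<0$. So $4m<\omega<16m$ on a nonempty open set $\Omega\subset\Sbb^2$.

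It remains to achieve strict stability. Let $\mathcal U_n$ be the set of $\Gamma_1\in\mathcal U$ that admit a strictly stable STCMC cross section with $\rho>n$ and $\min\omega<16m$. A strictly stable solution is a nondegenerate constrained critical point. So $\mathcal U_n$ is open by the implicit function theorem.

To see that $\mathcal U_n$ is dense in $\mathcal U$, take a minimizer $u$ as above with $\rho>n$. Let $\xi(r)$ be smooth, positive on $(4m,16m)$ and zero elsewhere. For small $\eta>0$, replace $\Gamma_1$ by
\[
\Gamma_1+\eta\,\xi(r)\,(\ln r-u(x))^2 .
\]
Then $u$ remains a solution, and the second variation increases by $2\eta\int\xi(\omega)f^2$. Suppose that the new form vanishes on an admissible $f$. Then $f=0$ on $\Omega$, and $f$ is a null direction of the old nonnegative form. So $Jf$ is constant for the old operator, and evaluating on $\Omega$ gives $Jf=0$. By unique continuation, $f=0$. The new form is thus positive definite, and by compactness of $W^{1,2}\subset L^2$ the surface is strictly stable.

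By Baire's theorem, $\bigcap_n\mathcal U_n\neq\emptyset$. Any $\Gamma_1$ in this set gives the required example.
\end{proof}

\section{Outlook}\label{sec_outlook}

For $P\neq0$, Theorems \ref{thm_main} and \ref{thm_nonexistence} show that an asymptotic STCMC foliation with $\max\omega/\min\omega$ bounded exists if and only if $P$ is timelike. We have not decided whether degenerating families exist for a given lightcone with null $P$. For $P=0$, uniqueness already fails in the Minkowski lightcone. At the decay rate $\delta=\frac12$ the quadratic terms are as large as the mass term, and our argument does not apply.

Theorem \ref{thm_DEC} uses the Schwarzschildean asymptotics in its last step, and its area threshold depends on $S$. It says nothing about sequences of surfaces approaching a vertex or caustic of $\N$. Finally, we have not addressed the convergence of the center of mass proposed in \cite[Section 6]{KW}. Theorem \ref{thm_main} provides a canonical foliation, asymptotically at rest with respect to $P$, along which that question can be posed for every asymptotically flat lightcone with timelike energy-momentum.

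\appendix
\section{Appendix - Asymptotically Schwarzschildean lightcones}

\begin{proof}[Proof of Lemma \ref{lem_schw}]
By \cite[Definition 2.10]{KW}, there is an affine parameter $s$ whose level sets satisfy, with respect to $\partial_s$,
\begin{align*}
\gamma_s&=s^2\hg+O_3(1),&\ul\chi_s&=s\hg+O_3(s^{-1}),\\
\chi_s&=(s-2m)\hg+O_1(s^{-1}),&\zeta_s&=O_2(s^{-2}).
\end{align*}
In addition, the curvature components in the frame $\{s^{-1}\partial_I,\partial_s,L_s\}$ differ from those of Schwarzschild by $O_2(s^{-4})$. These are the only conditions we use.

They give $\ul\theta=2/s+O_3(s^{-3})$, $\theta_s=2/s-4m/s^2+O_1(s^{-3})$ and $r=s+O_3(s^{-1})$. Hence $S_r$ is the graph $s=r+O_3(r^{-1})$, and $q=\hg+O_3(r^{-2})$. Apply \eqref{eq_graph} with $\kappa=0$ to this graph. The corrections to $\theta_s$ are $O_1(r^{-3})$, and those to $\zeta_s$ are $O_2(r^{-2})$. Also $\dd\ln\ul\theta=O_2(r^{-2})$ along $S_r$. This proves the claims for $F$ and $\tau_r$, and it follows that $r^3\mathfrak m_r=2m+O_1(r^{-1})$.

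Since Schwarzschild is Ricci flat, all Ricci components in the above frame are $O_2(s^{-4})$. We have $r\partial_r=(2/\ul\theta)\partial_s$. Thus, for $\ul L=r\partial_r$, both $\Ric(\ul L,\ul L)$ and $\Ric(\ul L,\cdot)|_{TS_r}$ are $O_2(r^{-2})$. The bound on $\beta$ follows, and \eqref{eq_L} gives $G(\ul L,L_r)=O(r^{-4})$.
\end{proof}

\end{document}
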